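\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dca}{\textsc{dca}}
\newcommand{\tm}{\textsc{tm}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\jump}{\emptyset'}
\newcommand{\jjump}{\emptyset''}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Maximal trade-offs for two-way machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapoutsis gave a general condition under which the trade-off between
two types of machines is non-recursive. We show that it suffices for
the stronger type to simulate 2-register automata, which answers a
question he left open. We also determine how large the trade-off is.
If the stronger type can simulate every unary two-way automaton with a
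linearly-bounded counter, and the weaker type is closed under finite
variations, then typically any difference in power forces the largest
trade-off that decidable systems allow. Every upper bound for it
computes~$\jjump$, and it grows like the busy beaver function for
machines with a halting oracle.
\end{abstract}

\section{Introduction}

Meyer and Fischer~\cite{mf71} found that rewriting a machine as an
equivalent one of a weaker type may enlarge it by more than any
computable function can bound. Hartmanis~\cite{ha80,ha83} traced such
\emph{non-recursive trade-offs} to the difficulty of checking that a
machine has no equivalent of the weaker type. Hartmanis and
Baker~\cite{hb79} tied them to separations between complexity classes.

Kapoutsis~\cite{ka05} turned this connection into a general criterion,
which covers the levels of many hierarchies of two-way machines (see
also Kutrib~\cite{ku05}). It rests on the unrecognizability of a
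restricted emptiness problem for automata with two counters. The input
of these automata is an upper bound on one counter, so they can
consult it at any time. He asked whether the problem stays
unrecognizable for \emph{$2$-register automata}, whose input is merely
the initial value of a counter, and noted that this would strengthen
the criterion. Such automata are universal on encoded
inputs~\cite{mi67}, but weak on plain ones: they cannot compute
$2^n$~\cite{sc72} or recognize the squares~\cite{it93}.

Another line of work asks how large non-recursive trade-offs are.
Hay~\cite{hay82} showed that a halting oracle does not suffice to
bound the trade-off from nondeterministic to deterministic pushdown
automata. Gruber, Holzer, and Kutrib~\cite{ghk09} showed that, between
decidable systems, the oracle $\jjump$ always suffices. Beigel and
Gasarch~\cite{bg16} proved $\jjump$ necessary for a family of
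conversions. For the conversion from linear bounded to pushdown
automata, they also proved that the trade-off exceeds every
$\jump$-computable function at almost all sizes. Their general theorem
needs target machines with context-free languages and decidable
emptiness, which already excludes two heads. The reductions
in~\cite{hkm09} for one-way multi-head automata reach the same level
of unsolvability, using languages of valid computations. For the
two-way hierarchies of~\cite{ka05}, we know of no earlier lower bound
that a halting oracle cannot compute.

\subsection{This study}

We improve both the hypothesis and the conclusion of Kapoutsis'
theorem. Let $\beta_1$ be the busy beaver function and $\beta_2$ its
analogue for machines with a halting oracle, both in terms of program
length. Leaving out some routine conditions, we prove the following.

\medskip\noindent{\itshape Suppose some machine of type \textsc{a} has
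no equivalent of type \textsc{b}.
\begin{itemize}
\item[\textup{(1)}] If type \textsc{a} can simulate the $2$-register
automata that obey a threshold and whose registers together never
exceed the input, then the trade-off from \textsc{a} to \textsc{b} is
non-recursive, and grows at least like $\beta_1$.
\item[\textup{(2)}] If type \textsc{a} can simulate all unary two-way
deterministic finite automata with a linearly-bounded counter, and
type \textsc{b} is closed under finite variations, then every upper
bound for the trade-off computes $\jjump$, and the trade-off grows
like $\beta_2$.
\end{itemize}}

\noindent Both statements are optimal. No trade-off between decidable
systems exceeds $\beta_2$, up to a rescaling of the argument. Under
the formal hypotheses of~\cite{ka05}, the trade-off may be as small
as~$\beta_1$. The lower bounds hold at all large sizes, and co-finite
languages witness them. For example, for every $k\geq1$ and every
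input alphabet, the trade-off from $s$-state two-way automata with
$k+1$ heads to automata with $k$ heads is
\begin{itemize}
\item $\beta_2(\Theta(s\log s))$ states, if the automata are deterministic;
\item $\beta_2(\Theta(s^2))$ states, if they are nondeterministic.
\end{itemize}
We also obtain the conclusion of~(2) from 2-register automata alone,
provided the two types differ on inputs whose lengths are powers of
two. We have not been able to remove this proviso.

Several ingredients are known. We store counters as exponents of
primes, after Minsky~\cite{mi67}, and we use the union construction
of~\cite{ha83,ka05}. The argument for~(2) is a delayed diagonalization
in the manner of Ladner~\cite{la75}. Sch\"oning~\cite{sch82},
Regan~\cite{re83}, and Schmidt~\cite{sd84} developed that method for
general complexity classes, and for resource-bounded Turing machines
the qualitative part of~(2) is close to their work. Storing many bits
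per state in the targets of transitions goes back to
Chaitin~\cite{ch66}; see also~\cite{bp02}. What we add is a simulation
that works inside an arbitrary number and then gives that number back
intact, together with the accounting that makes the bounds tight.

\subsection{Outline}

Section~\ref{sec:prelim} sets up the framework and states two lemmas
on counters. Section~\ref{sec:main} derives the theorem from them,
shows that it is optimal, and applies it. The lemmas are proved in
Sections~\ref{sec:prog} and~\ref{sec:lemma}.

\section{Preliminaries}\label{sec:prelim}

We write $\lg_a n=\lfloor\log_a n\rfloor$ and $\lg n=\lg_2n$. A Turing
machine is a \tm. As usual, $\jump$ is the halting set and $\jjump$ is
the halting set relative to $\jump$; the latter is
$\Sigma_2$-complete. All languages are over a fixed finite nonempty
alphabet~$\Gamma$.

\subsection{Descriptional systems}

A \emph{descriptional system} is a set of binary strings, called
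\emph{names}. Each name $d$ has a language $L(d)\subseteq\Gamma^*$ and
a positive integer size $|d|$. We call a pair $D,E$ of systems
\emph{admissible} if it meets the following conditions, which are
(H$_1$)--(H$_3$) and (C$_3$) of~\cite{ka05}.
\begin{itemize}
\item[(H$_1$)] There are always-halting \tm s $U_D$ and $U_E$ that,
given a name of the respective system and a string $w$, decide whether
$w$ is in the language of that name.
\item[(H$_2$)] The size of a name in $E$ is computable from the name.
\item[(H$_3$)] From $s$ we can compute a finite list $Z_s$ of strings,
whose members in $D$ name exactly the languages that have $D$-names of
size at most $s$. Some \tm, given $s$ and $d\in Z_s$, halts iff
$d\notin D$.
\item[(C$_3$)] All co-finite languages have names in $D$.
\end{itemize}
For $e\in E$, let $\mu(e)$ be the least size of a $D$-name for $L(e)$,
or $\infty$ if there is none. The \emph{inadequacy problem} asks,
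given a string $e$ promised to be in $E$, whether $\mu(e)=\infty$. The
\emph{trade-off} from $E$ to $D$ is
\[
F(s)=\sup\{\mu(e)\mid e\in E,\ |e|\leq s,\ \mu(e)<\infty\},
\]
where an empty supremum or maximum is always taken to be $0$. An
\emph{upper bound} for the trade-off is an integer-valued function $f$
with $\mu(e)\leq f(|e|)$ whenever $\mu(e)<\infty$.

The next lemma is the core of Hartmanis' argument~\cite{ha80}, as
presented in~\cite{ka05}.

\begin{lemma}\label{lem:test}
For every admissible pair there is a \tm\ that, given $e\in E$ and
$s\geq1$, halts iff $\mu(e)>s$. We call it the \emph{test} for $(e,s)$.
\end{lemma}

\begin{proof}
For each $d\in Z_s$, run two searches in parallel: the machine
of~(H$_3$) on $d$, and a search for a $w$ with
$U_D(d,w)\neq U_E(e,w)$. Halt once every $d$ has had a successful
search. If $d\notin D$, the first search succeeds. If $d\in D$, the
first never does, and the second does iff $L(d)\neq L(e)$.
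\end{proof}

\subsection{Busy beavers}

Consider \tm s that read a binary string and may print positive
integers while they run. Fix a universal such machine $V$. That is,
for each machine $M$ there is a string $u$ such that, for all $p$,
machine $V$ on $up$ prints the same numbers as $M$ on $p$, and halts
iff $M$ does. Let $W_p$ be the set that $V$ prints on $p$, and put
\begin{align*}
\beta_1(m)&=\max\{\max W_p\mid \len(p)\leq m,\ V\text{ halts on }p\},\\
\beta_2(m)&=\max\{\max W_p\mid \len(p)\leq m,\ W_p\text{ is finite}\}.
\end{align*}
The set of $p$ on which $V$ halts is $\Sigma_1$-complete, and the set
of $p$ with infinite $W_p$ is $\Pi_2$-complete. The function $\beta_1$
is computable from $\jump$ and eventually exceeds every computable
function. The function $\beta_2$ eventually exceeds every function
computable from~$\jump$.\footnote{Up to a constant shift in $m$,
$\beta_2(m)$ is the largest output of an $m$-bit program with oracle
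$\jump$. The oracle can find the maximum of a finite $W_p$.
Conversely, running a halting oracle program on better and better
approximations of $\jump$ yields finitely many outputs, the true one
among them. Compare the beeping busy beaver of~\cite{aa20}.}

\subsection{Multi-counter automata}\label{sec:counters}

A counter machine has a finite control and counters that hold
nonnegative integers. In each step, its state names a counter and says
whether to increase or decrease it by one. A decrease fails on a
counter at $0$, which then stays at $0$. The next state depends on the
current state and on whether the step failed. Machines are
deterministic unless we say otherwise. Their states are numbered
consecutively, so only finitely many have any given number of states.

We use two kinds of acceptors. Each has counters $X$ and $Y$, an
accepting and a rejecting halting state, and an input $n\geq0$.
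\begin{itemize}
\item A $\dca_2$ starts with $X=Y=0$, and an increase of $X$ fails
when $X=n$. This is a unary two-way automaton with one counter, with
$X$ as the head position.
\item A \emph{$2$-register automaton} starts with $X=n$ and $Y=0$, and
increases never fail.
\end{itemize}
We write $L(z)$ for the set of numbers accepted by the automaton $z$.
It is \emph{terminating} if it always halts, and \emph{bounded} if
always $Y\leq n$. It \emph{obeys a threshold} if
$L(z)=\{n\mid n\geq l\}$ for some $0\leq l\leq\infty$. We call a
2-register automaton \emph{frugal} if always $X+Y\leq n$. A frugal
automaton is bounded, and it becomes an equivalent bounded $\dca_2$ if
we prefix it with a loop that fills $X$.

A \emph{program} is a machine with four counters, all initially $0$,
with no input, no upper bounds, and no halting state. Each of its
states is declared \emph{lit} or \emph{unlit}. For a program $P$, let
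$P_t=1$ if the state after $t$ steps is lit, and $P_t=0$ otherwise.

By the standard simulation~\cite{mi67}, any \tm\ $G$ can be
effectively turned into four-counter code $\widehat G$ that, started
with $x$ in its first counter and $0$ in the others, simulates $G$ on
$x$. After a finite preamble, $\widehat G$ spends a finite positive
number of steps on each step of $G$, and keeps the state of $G$ in its
control. If the states of $G$ are declared lit or unlit, then
$\widehat G$ inherits the declaration, with the preamble unlit.

Our main lemma says that very weak acceptors can watch a program.

\begin{lemma}\label{lem:main}
From a program $P$ with $q$ states we can effectively construct the
following terminating automata, each with $O(q)$ states:
\begin{itemize}
\item a frugal $2$-register automaton $A$ that accepts $n$ iff
$n\geq16^t$ for some $t$ with $P_t=1$;
\item a bounded $\dca_2$ $B$ that accepts $n$ iff $n\geq1$ and
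$P_{\lg_{16}n}=1$;
\item a frugal $2$-register automaton $C$ that rejects $n$ iff $n$ is
a power of $2$ and $P_{\lg_{16}n}=0$.
\end{itemize}
\end{lemma}

\noindent The automaton $A$ always obeys a threshold. This already
settles the question of~\cite{ka05}.

\begin{corollary}
Emptiness is $\Pi_1$-complete, hence unrecognizable, for $2$-register
automata that are promised to be terminating and frugal and to obey a
threshold.
\end{corollary}

\begin{proof}
Membership in $\Pi_1$ is clear. Given a \tm\ $M$, let $P$ simulate $M$
on the empty input in unlit states, and move to a lit state if $M$
halts. Then $L(A)$ is empty iff $M$ does not halt.
\end{proof}

For the quantitative bounds we must also write a large number into a
counter using few states.

\begin{lemma}\label{lem:load}
Given $b\geq2$ and $0\leq x<b^b$, we can effectively construct
four-counter code with $O(b)$ states that, started with empty
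counters, reaches an exit state with $x$ in the first counter and $0$
in the others.

With nondeterministic code the same holds for all $x<2^{b^2}$. In that
case exactly one path reaches the exit, and all other paths end in a
sink state.
\end{lemma}

\noindent We call this code the \emph{loader} for $x$.

\section{The main theorem}\label{sec:main}

Let $e_0\in E$. We say that $E$ \emph{absorbs} a class of automata
into $e_0$ if, from any $z$ in the class, we can effectively construct
a name $e_z\in E$ with
\begin{equation}\label{eq:ez}
L(e_z)=L(e_0)\cup\{w\in\Gamma^*\mid\len(w)\in L(z)\}.
\end{equation}
We then write $\gamma(q)$ for the largest size of $e_z$ over the
automata $z$ of the class that have at most $q$ states.

\begin{theorem}\label{thm:main}
Let $D,E$ be admissible and let $e_0\in E$.
\begin{itemize}
\item[\textup{(a)}] Suppose that $L(e_0)$ has no name in $D$, and that
$E$ absorbs into $e_0$ the terminating frugal $2$-register automata
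that obey a threshold. Then every upper bound for the trade-off
computes $\jump$, and there is a constant $c$ such that
\[F(\gamma(cm))\geq\beta_1(m\lg m)\qquad\text{for all }m\geq2.\]
\item[\textup{(b)}] Suppose that $L(e_0)$ differs from every language
of $D$ on infinitely many strings, and that $E$ absorbs into $e_0$ the
terminating bounded $\dca_2$s. Then the inadequacy problem is
$\Pi_2$-complete, every upper bound for the trade-off computes
$\jjump$, and there is a constant $c$ such that
\[F(\gamma(cm))\geq\beta_2(m\lg m)\qquad\text{for all }m\geq2.\]
\item[\textup{(c)}] Suppose that $L(e_0)$ differs from every language
of $D$ on infinitely many strings whose length is a power of $2$, and
that $E$ absorbs into $e_0$ the terminating frugal $2$-register
automata. Then the conclusions of \textup{(b)} hold.
\end{itemize}
\end{theorem}

The theorem of~\cite{ka05} assumes that $L(e_0)$ has no name in $D$
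and that $E$ absorbs the terminating bounded $\dca_2$s that obey a
threshold. It concludes that no upper bound is computable. So part~(a)
assumes less and proves more.

Part~(b) adds two assumptions to those of~\cite{ka05}, and both are
mild. The separation must survive finite variations, which is
automatic if the languages of $D$ are closed under them. Also, the
absorbed automata need not obey a threshold. The usual way to
achieve~\eqref{eq:ez} is to run $z$ on the length of the input and, if
it rejects, to run $e_0$; this makes no use of a threshold. Thus~(b)
applies to the conversions listed in~\cite[Section~1.1]{ka05}.

\begin{proof}
Fix one of the three cases. We will design a \tm\ that knows a name
$e\in E$ built from that very machine, and steers the language of $e$
by turning its light on and off.

\medskip\noindent\emph{The name.}
Let $g$ describe a non-halting \tm\ $G$ with lit and unlit states, and
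let $p$ be a binary string. Let $x$ be the number with binary
expansion $1^{\len(g)}0gp$. Let $P$ be the program that runs, in unlit
states, the deterministic loader for $x$ with the least possible $b$,
and then continues with $\widehat G$. In cases (a), (b), (c), let $z$
be respectively the automaton $A$, $B$, $C$ that Lemma~\ref{lem:main}
builds from $P$. Whatever $G$ does, $z$ belongs to the absorbed class.
So $e=e_z$ is a name in $E$, and it is computable from $x$. It has two
properties.
\begin{itemize}
\item[(i)] \emph{If $G$ on $x$ is lit from some step on, then
$\mu(e)<\infty$.} Indeed, $L(z)$ is then co-finite. Hence so is
$L(e)$, and (C$_3$) applies.
\item[(ii)] \emph{If $G$ on $x$ is never lit, in case \textup{(a)}, or
is unlit from some step on, in cases \textup{(b)} and \textup{(c)},
then $\mu(e)=\infty$.} In case~(a), $L(z)$ is empty and $L(e)=L(e_0)$.
In case~(b), $L(z)$ is finite, so $L(e)$ is a finite variation of
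$L(e_0)$. In case~(c), $L(z)$ contains only finitely many powers
of~$2$, so $L(e)$ and $L(e_0)$ agree on all but finitely many strings
of such lengths. In each case, the hypothesis on $e_0$ shows that
$L(e)$ has no name in $D$.
\end{itemize}

\noindent\emph{The machine.}
We now specify $G$. On input $x$, it decodes $g$ and $p$ and computes
$e$ as above, in unlit states. It continues as follows.
\begin{itemize}
\item In case~(a), $G$ simulates $V$ on $p$ in unlit states. If $V$
halts, $G$ runs the test of Lemma~\ref{lem:test} for $(e,s)$, for each
$s\in W_p$, still unlit. If all these tests halt, it enters a lit
state and stays there.
\item In cases (b) and~(c), $G$ simulates $V$ on $p$ in lit states,
and idles in a lit state if $V$ halts. Whenever $V$ prints a number
$s$ for the first time, $G$ suspends the simulation and runs the test
for $(e,s)$ in unlit states. It resumes the simulation when the test
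halts.
\end{itemize}
This defines $G$ without reference to its own description. From now
on, let $g$ be that description, and write $e(p)$ for the resulting
name. The map $p\mapsto e(p)$ is computable, and the name that $G$
computes on the corresponding input $x$ is exactly $e(p)$.

\emph{Every test that $G$ starts halts.} Suppose that the test for
$(e(p),s)$ runs forever. Then $G$ behaves as in~(ii), so
$\mu(e(p))=\infty>s$. By Lemma~\ref{lem:test} the test halts, a
contradiction.

Hence $\mu(e(p))>s$ for every $s$ that is tested. Call $p$
\emph{finite} if $V$ halts on $p$, in case~(a), or if $W_p$ is finite,
in cases (b) and~(c). We claim that
\begin{equation}\label{eq:red}
\max W_p<\mu(e(p))<\infty\quad\text{if $p$ is finite,}\qquad
\mu(e(p))=\infty\quad\text{otherwise.}
\end{equation}
If $p$ is finite, then $G$ tests every element of $W_p$ and is
eventually lit for good, so~(i) applies. Suppose $p$ is not finite. In
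case~(a), $G$ is never lit, so~(ii) applies. In the other cases, $G$
tests arbitrarily large numbers, and $\mu(e(p))$ exceeds them all.

\medskip\noindent\emph{The growth.}
Let $m\geq2$, $\len(p)\leq m\lg m$, and $c_0=2\len(g)+1$. Then
\[x<2^{c_0}m^m\leq(m+c_0)^{m+c_0}.\]
So the loader, the program $P$, and the automaton $z$ have $O(m)$
states each. Thus $|e(p)|\leq\gamma(cm)$ for a constant $c$.
By~\eqref{eq:red}, $F(\gamma(cm))>\max W_p$ for every finite $p$ of
length at most $m\lg m$. This gives the stated bounds.

\medskip\noindent\emph{The degree.}
Let $f$ be an upper bound for the trade-off. Then $\mu(e)=\infty$ iff
the test for $(e,f(|e|)+1)$ halts. By~(H$_2$) and~\eqref{eq:red}, the
set of non-finite $p$ is therefore recognizable with oracle $f$.

In case~(a) that set is $\Pi_1$-complete, so $f$ computes $\jump$. In
the other cases it is $\Pi_2$-complete, so every $\Pi_2$ set is
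recognizable with oracle $f$. This includes the complement of $\jump$,
so again $f$ computes $\jump$. Now $\jjump$ is recognizable with
oracle $\jump$, hence with oracle $f$, and its complement is in
$\Pi_2$. So $f$ computes $\jjump$. Finally, in these two cases
\eqref{eq:red} shows that inadequacy is $\Pi_2$-hard. It is in $\Pi_2$
because $\mu(e)=\infty$ iff the test for $(e,s)$ halts for all $s$.
\end{proof}

\subsection{Optimality}

The function $\beta_2$ cannot be improved for any admissible pair.
This is a quantitative form of the upper bound in~\cite{ghk09}.

\begin{proposition}\label{prop:upper}
For every admissible pair there is a constant $c$ such that
$\mu(e)\leq\beta_2(\len(e)+c)$ whenever $\mu(e)<\infty$.
\end{proposition}

\begin{proof}
Consider the machine that, on input $e$, prints $1$ and then, for
$s=1,2,\dots$, runs the test for $(e,s)$ and prints $s+1$ if it halts.
If $\mu(e)<\infty$, it prints exactly $1,\dots,\mu(e)$. The claim
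follows from the universality of $V$.
\end{proof}

Next, $\beta_1$ cannot be improved in part~(a), even if we grant
either one of the two extra assumptions of part~(b).

\begin{proposition}
There are admissible pairs, with sizes equal to lengths and with
$L(e_0)$ not named in $D$, whose trade-off has the
$\jump$-computable upper bound $\beta_1(s+O(1))$, and such that either
\begin{itemize}
\item[\textup{(1)}] $L(e_0)$ differs from every language of $D$ on
infinitely many strings, and $E$ absorbs the terminating bounded
$\dca_2$s that obey a threshold; or
\item[\textup{(2)}] $E$ absorbs all terminating bounded $\dca_2$s.
\end{itemize}
There is a pair of each of the two kinds.
\end{proposition}

\begin{proof}
Let $\Gamma$ be unary, and identify strings with their lengths. Let
$E$ consist of the descriptions of the automata to be absorbed, with
$L(e_0)=\emptyset$ and $e_z=z$. In~(1), let the names in $D$ be finite
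lists of numbers, each naming the complement of the listed set.
In~(2), let them be the pairs $(z,n)$ with $z\in E$ and $n\in L(z)$,
where $(z,n)$ names $L(z)$.

If a $\dca_2$ is unbounded or non-terminating on an input, this shows
up in finite time, as a value $Y>n$ or a repeated configuration.
Cutting off the simulation at that point gives~(H$_1$). It also lets
us recognize the strings outside $D$, so~(H$_3$) holds with $Z_s$ the
list of all strings of length at most $s$. Conditions (H$_2$)
and~(C$_3$), and the claims about $e_0$, are immediate.

In both pairs, $\mu(e)<\infty$ iff $L(e)\neq\emptyset$. Given such an
$e$, a \tm\ can find the least $n\in L(e)$, form an equivalent name in
$D$, print its size, and halt. The name is the list $0,\dots,n-1$
in~(1), and the pair $(e,n)$ in~(2). Hence
$\mu(e)\leq\beta_1(|e|+O(1))$.
\end{proof}

\subsection{Applications}

For ordinary machine models, a difference in power is not only
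sufficient for a maximal trade-off but also necessary.

\begin{corollary}\label{cor:dich}
Let $D,E$ be admissible, with the languages of $D$ closed under finite
variations. Suppose that $E$ absorbs the terminating bounded $\dca_2$s
into each of its names, and that its names of size at most $s$ form a
finite list computable from $s$. If every language of $E$ has a name
in $D$, then $F$ is computable from $\jump$. Otherwise, $F$ has the
Turing degree of $\jjump$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:test}, the oracle $\jump$ computes $\mu(e)$ whenever
it is finite, and $\jjump$ decides whether it is. So $F$ is computable
from $\jump$ in the first case, and from $\jjump$ in both. In the
second case, $F$ is an upper bound to which
Theorem~\ref{thm:main}(b) applies.
\end{proof}

For multi-head automata we use the theorem of Monien~\cite{mo80}: for
each $k\geq1$, in both the deterministic and the nondeterministic
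mode, some unary language is accepted by a two-way finite automaton
with $k+1$ heads but by none with $k$ heads.

\begin{corollary}
Fix $k\geq1$, an input alphabet, and one of the two modes. Let $F$ be
the trade-off, in numbers of states, from two-way finite automata with
$k+1$ heads to those with $k$ heads. Then $F$ has the degree of
$\jjump$, and there are constants $\varepsilon,c>0$ such that, for all
large $s$,
\[
\beta_2(\lfloor\varepsilon\,\ell(s)\rfloor)\leq F(s)\leq\beta_2(c\,\ell(s)),
\]
where $\ell(s)=s\lg s$ in the deterministic mode and $\ell(s)=s^2$ in
the nondeterministic one.
\end{corollary}

\begin{proof}
The pair is admissible. An automaton with at most $s$ states has a
description of length $O(\ell(s))$, so Proposition~\ref{prop:upper}
gives the upper bound.

Monien's language has no $k$-head automaton over any larger alphabet
either. Neither does any finite variation of it, since finitely many
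exceptions can be handled in the finite control. Let $e_0$ accept this
language with $k+1$ heads. To absorb a bounded $\dca_2$, let the
distances of two heads from the left end-marker stand for $X$ and $Y$.
If the $\dca_2$ rejects, return these heads to their starting cells
and run $e_0$. This works for any automaton in place of $e_0$, so
Corollary~\ref{cor:dich} gives the degree. It also gives
$\gamma(q)=O(q)$. Taking $m$ proportional to $s$ in
Theorem~\ref{thm:main}(b), we get the lower bound in the deterministic
mode.

In the nondeterministic mode, repeat the proof of
Theorem~\ref{thm:main}(b) with the nondeterministic loader, its sink
unlit. One path of $P$ passes through the loader, and we let $P_t$
refer to that path; no other path is ever lit. The construction of $B$
in Section~\ref{sec:lemma} replaces each state of $P$ by a fixed
amount of code, so it can inherit the choices of $P$ with no extra
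states. Every path of $B$ halts, and some path accepts iff $n\geq1$
and $P_{\lg_{16}n}=1$. Running $e_0$ after each rejecting path
gives~\eqref{eq:ez}, so~\eqref{eq:red} holds as before. Now
$\len(p)\leq m^2$ implies $x<2^{(m+c_0)^2}$, and thus $e(p)$ has
$O(m)$ states. Hence $F(c'm)\geq\beta_2(m^2)$ for a constant $c'$.
\end{proof}

\section{Programming counters}\label{sec:prog}

To \emph{move} one counter into another is to decrease the first and
increase the second, alternately and in that order, until a decrease
fails. This never raises the sum of the counters.

\medskip\noindent\emph{Frugal operations.}
The following operations start and end with $Y=0$. Their numbers of
states depend only on the positive constants $u$ and $v$.
\begin{itemize}
\item To find $X\bmod v$, move $X$ into $Y$ while counting modulo $v$
in the control, then move it back. The sum $X+Y$ never exceeds its
initial value.
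\item When $v$ divides $X$, the operation $X\leftarrow uX/v$ proceeds
in rounds until $X=0$, and then moves $Y$ into $X$. Each round
decreases $X$ by $v$ and then increases $Y$ by $u$.
\end{itemize}
If the second operation starts from $X=x$, then after $j$ rounds
$X+Y=x+j(u-v)$, which lies between $x$ and $ux/v$. Within a round, the
decreases come first. So $X+Y\leq\max(x,ux/v)$ throughout.

\medskip\noindent\emph{Rounding the input.}
As in~\cite{ka05}, a bounded $\dca_2$ can set $X$ to $16^{\lg_{16}n}$
when $n\geq1$. It first sets $X$ to $1$; this fails iff $n=0$. It then
repeatedly tries to multiply the current value $y$ by $16$. To do so,
it moves $X$ into $Y$, and increases $X$ by $16$ for each decrease
of~$Y$. If an increase fails, then $16y>n$. The automaton undoes the
incomplete round, which it remembers in its control, and then undoes
the complete rounds until $X=0$. It moves $Y=y$ back into $X$ and
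stops. At all times $Y\leq y\leq n$.

\begin{proof}[Proof of Lemma~\ref{lem:load}]
Call the counters $R,I,J,T$. Let $d_0,\dots,d_{b-1}$ be the base-$b$
digits of $x$, most significant first. The deterministic loader
repeats the following pass.
\begin{enumerate}
\item Copy $I$ into $J$, using $T$ as scratch.
\item Enter a chain of states $\sigma_0,\dots,\sigma_{b-1}$ at
$\sigma_0$. In $\sigma_i$, try to decrease $J$. On failure, jump to
$\rho_{d_i}$. On success, go to $\sigma_{i+1}$ or, if $i=b-1$, clear
$I$ and exit.
\item In state $\rho_j$, for $1\leq j<b$, increase $T$ and go to
$\rho_{j-1}$. State $\rho_0$ begins the next step.
\item Empty $R$, increasing $T$ by $b$ for each unit removed. Move $T$
into $R$ and increase $I$.
\end{enumerate}
A pass that starts with $I=i<b$ and $J=T=0$ leaves the chain at
$\sigma_i$. It replaces $R$ by $bR+d_i$, and ends with $I=i+1$ and
$J=T=0$. The pass with $I=b$ exits with $R=x$. There are $O(b)$
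states.

For the nondeterministic loader, arrange the $b^2$ bits of $x$, most
significant first, row by row in a matrix $(x_{ij})_{0\leq i,j<b}$.
The pass that reads $x_{ij}$ starts with $I=i$, $J=j$, and $T=0$.
\begin{enumerate}
\item Move $I$ into $T$ along a chain of $O(b)$ states, so that the
point of departure from the chain identifies $i$. If $i=b$, clear $T$
and exit.
\item Jump to any one of the states $\rho_{j',x_{ij'}}$, for
$0\leq j'<b$.
\item From $\rho_{j',\alpha}$, where $j'\geq1$ and $\alpha\in\{0,1\}$,
transfer one unit from $J$ to $I$ and go to $\rho_{j'-1,\alpha}$. In
$\rho_{0,\alpha}$, check that $J=0$. If a transfer or the check fails,
enter the sink.
\item Move $I$ back into $J$, and then $T$ back into $I$. Replace $R$
by $2R+\alpha$, using $T$ as scratch.
\item Increase $J$, and compare it with $b$ using $T$ and another
chain. If $J=b$, clear $J$ and increase $I$.
\end{enumerate}
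Only the choice $j'=j$ survives step~3, and it does so with
$\alpha=x_{ij}$. So exactly one path reaches the exit, with $R=x$.
Again there are $O(b)$ states.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

All three automata use one subroutine. It borrows factors of $16$ from
the number in $X$, spends one of them on each step of $P$, and finally
returns them all.

\medskip\noindent\emph{The subroutine.}
Let $(\pi_0,\dots,\pi_4)=(3,5,7,11,13)$. Call a number $x$
\emph{clean} if it is divisible by none of these primes; in
particular, $0$ is not clean. A clean $x$ can be written uniquely as
$x=16^ty$ with $16\nmid y$, and we put $\tau(x)=t$. We show that,
started with a clean $X=x$ and $Y=0$, a subroutine with $O(q)$ states
can find the bit $P_{\tau(x)}$ and end with $X=x$ and $Y=0$, keeping
$X+Y\leq x$ throughout.

After simulating $j\leq t$ steps, the subroutine has the state of $P$
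in its control, $Y=0$, and
\begin{equation}\label{eq:inv}
X=16^{\,t-j}\,\pi_0^{a_0}\pi_1^{a_1}\pi_2^{a_2}\pi_3^{a_3}\pi_4^{a_4}\,y,
\qquad a_0+a_1+a_2+a_3+a_4=j,
\end{equation}
where $a_1,\dots,a_4$ are the values of the counters of $P$. This
holds for $j=0$. By the choice of $y$, we have $16\mid X$ iff $j<t$,
and $\pi_i\mid X$ iff $a_i>0$. As long as $16\mid X$, the subroutine
simulates one more step:
\begin{itemize}
\item To increase counter $i$, it performs $X\leftarrow\pi_iX/16$.
\item To attempt a decrease of counter $i$, it performs
$X\leftarrow\pi_0X/16$. If $\pi_i\mid X$, it also performs
$X\leftarrow\pi_0X/\pi_i$, and the attempt has succeeded. Otherwise
the attempt has failed.
\end{itemize}
Each case re-establishes~\eqref{eq:inv} for $j+1$. So the loop ends
after exactly $t$ steps of $P$, and the subroutine stores $P_t$ in its
control. Then, for $i=0,\dots,4$, it performs $X\leftarrow16X/\pi_i$
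for as long as $\pi_i\mid X$. By~\eqref{eq:inv}, this happens $t$
times in all and leaves $X=16^ty=x$.

Between operations, $X$ is always $y$ times a product of $t$ factors,
each equal to $16$ or to some $\pi_i<16$. So it is at most $x$. By
Section~\ref{sec:prog}, $X+Y\leq x$ also holds during the operations.
Each state of $P$ needs a fixed number of states, and so does the
final restoration.

\medskip\noindent\emph{The first automaton.}
$A$ starts with $X=n$ and repeats the following.
\begin{enumerate}
\item If $X$ is clean, run the subroutine, and accept if it finds the
bit $1$.
\item Try to decrease $X$, and reject if this fails.
\end{enumerate}
Since the subroutine restores $X$, the automaton examines
$x=n,n-1,\dots,0$ in turn. So it is terminating and frugal, and it
accepts iff some clean $x\leq n$ has $P_{\tau(x)}=1$. If there is such
an $x$, then $t=\tau(x)$ satisfies $P_t=1$ and $n\geq x\geq16^t$.
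Conversely, if $P_t=1$ and $n\geq16^t$, then $x=16^t$ is such a
number.

\medskip\noindent\emph{The second automaton.}
$B$ rejects if $n=0$. Otherwise it sets $X$ to $x=16^{\lg_{16}n}$, as
in Section~\ref{sec:prog}. This number is clean and
$\tau(x)=\lg_{16}n$. The automaton runs the subroutine and accepts iff
it finds the bit $1$. During the subroutine $X+Y\leq x\leq n$, so no
increase fails and $B$ is bounded.

\medskip\noindent\emph{The third automaton.}
$C$ accepts if $n$ is not clean. Otherwise it runs the subroutine, and
accepts if it finds the bit $1$. If the bit is $0$, it halves $X$ for
as long as $X$ is even, and rejects iff the result is $1$. It is
terminating and frugal. It rejects exactly the powers of $2$ with
$P_{\tau(n)}=0$, because every power of $2$ is clean. For these
numbers, $\tau(n)=\lg_{16}n$.

\medskip\noindent All three constructions are effective, and each adds
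a fixed number of states to the subroutine. This proves the
lemma.\qed

\section{Conclusion}

A 2-register automaton has no separate copy of its input, but it can
count down from the input and try a simulation at every number it
passes. This suffices for the criterion of~\cite{ka05}, and gives a
trade-off of order at least $\beta_1$, which is all that the
hypotheses of that criterion guarantee. For the usual two-way
machines, a difference in power gives a trade-off of order $\beta_2$,
which is the most that decidable systems allow.

One case remains open: does Theorem~\ref{thm:main}(c) hold without the
restriction to powers of~$2$? Our proof would extend if every program
$P$ could be effectively turned into a terminating frugal 2-register
automaton whose language is co-finite when $P$ is eventually lit for
good, and finite when $P$ is eventually unlit for good. We have
neither such a construction nor a proof that none exists.

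\begin{thebibliography}{99}\small

\bibitem{aa20} S.~Aaronson. The busy beaver frontier. \emph{SIGACT
News} 51(3):32--54, 2020.

\bibitem{bg16} R.~Beigel and W.~Gasarch. On the sizes of DPDAs, PDAs,
LBAs. \emph{Theoretical Computer Science} 638:63--75, 2016.
arXiv:1503.08847.

\bibitem{bp02} A.~M. Ben-Amram and H.~Petersen. Improved bounds for
functions related to busy beavers. \emph{Theory of Computing Systems}
35:1--11, 2002.

\bibitem{ch66} G.~J. Chaitin. On the length of programs for computing
finite binary sequences. \emph{Journal of the ACM} 13:547--569, 1966.

\bibitem{ghk09} H.~Gruber, M.~Holzer, and M.~Kutrib. On measuring
non-recursive trade-offs. In \emph{DCFS 2009}, EPTCS~3, 2009.
arXiv:0907.5063.

\bibitem{ha80} J.~Hartmanis. On the succinctness of different
representations of languages. \emph{SIAM Journal on Computing}
9:114--120, 1980.

\bibitem{ha83} J.~Hartmanis. On G\"odel speed-up and succinctness of
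language representations. \emph{Theoretical Computer Science}
26:335--342, 1983.

\bibitem{hb79} J.~Hartmanis and T.~P. Baker. Relative succinctness of
representations of languages and separation of complexity classes. In
\emph{MFCS 1979}, LNCS~74, 1979.

\bibitem{hay82} L.~Hay. On the recursion-theoretic complexity of
relative succinctness of representations of languages.
\emph{Information and Control} 52, 1982.

\bibitem{hkm09} M.~Holzer, M.~Kutrib, and A.~Malcher. Multi-head
finite automata: characterizations, concepts and open problems. In
\emph{The Complexity of Simple Programs}, EPTCS~1, 2009.
arXiv:0906.3051.

\bibitem{it93} O.~H. Ibarra and N.~Q. Tr\^an. A note on simple
programs with two variables. \emph{Theoretical Computer Science}
112:391--397, 1993.

\bibitem{ka05} C.~Kapoutsis. Non-recursive trade-offs for two-way
machines. \emph{International Journal of Foundations of Computer
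Science} 16:943--956, 2005.

\bibitem{ku05} M.~Kutrib. On the descriptional power of heads,
counters, and pebbles. \emph{Theoretical Computer Science}
330:311--324, 2005.

\bibitem{la75} R.~E. Ladner. On the structure of polynomial time
reducibility. \emph{Journal of the ACM} 22:155--171, 1975.

\bibitem{mf71} A.~R. Meyer and M.~J. Fischer. Economy of description
by automata, grammars, and formal systems. In \emph{12th Symposium on
Switching and Automata Theory}, 188--191, 1971.

\bibitem{mi67} M.~L. Minsky. \emph{Computation: Finite and Infinite
Machines}. Prentice-Hall, 1967.

\bibitem{mo80} B.~Monien. Two-way multihead automata over a one-letter
alphabet. \emph{RAIRO Informatique Th\'eorique} 14:67--82, 1980.

\bibitem{re83} K.~W. Regan. On diagonalization methods and the
structure of language classes. In \emph{FCT 1983}, LNCS~158, 368--380,
1983.

\bibitem{sd84} D.~Schmidt. On the complement of one complexity class
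in another. In \emph{Logic and Machines: Decision Problems and
Complexity}, LNCS~171, 1984.

\bibitem{sch82} U.~Sch\"oning. A uniform approach to obtain diagonal
sets in complexity classes. \emph{Theoretical Computer Science}
18:95--103, 1982.

\bibitem{sc72} R.~Schroeppel. A two counter machine cannot calculate
$2^N$. MIT AI Memo 257, 1972.

\end{thebibliography}

\end{document}
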